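\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
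\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Sb}{\overline{\Sigma}}

\begin{document}

\title[Cluster algebras of closed punctured surfaces]{Cluster algebras and upper cluster algebras of closed punctured surfaces over any domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the upper cluster algebra of every closed punctured surface, over every integral domain, in terms of the curve algebra of Roger and Yang. This settles a conjecture of Moon and Wong, with a necessary correction when there is one puncture. We also decide when the cluster algebra is finitely generated. It is so for spheres and, provided that $2$ is invertible, for tori with an odd number $n \ge 3$ of punctures. In every other case it is not Noetherian. Finally, we show that it contains a power of the ideal generated by the cluster variables in the algebra of tagged arcs and loops.
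\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{g,n}$ be a closed oriented surface of genus $g$ with $n \ge 1$ points removed, where $n \ge 4$ if $g = 0$. Its decorated Teichm\"uller space carries three natural algebras of functions. The \emph{cluster algebra} $\cA$ of Fomin, Shapiro, and Thurston \cite{FST08} is generated by tagged arcs. The \emph{upper cluster algebra} $\cU$ consists of the functions that are Laurent polynomials in every cluster. The \emph{curve algebra} $\cC$, the classical limit of the Roger--Yang skein algebra \cite{RY14}, is generated by loops, arcs, and an invertible vertex class $v_p$ for each puncture $p$. These are defined over $\ZZ$, and a subscript $R$ indicates coefficients in an integral domain $R$.

Moon and Wong \cite{MW24} embedded $\cA$ in $\cC$ by reading a notch at $p$ as a factor $v_p$. They deduced that for $g \ge 1$ the ring $\cA$ is not finitely generated and differs from $\cU$, and they proposed a description of $\cU$ by curves. In this paper we compute $\cU_R$, and find the exact range of their two theorems, for all $g$, $n$, and $R$.

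\subsection{The upper cluster algebra as an algebra of curves}

Let $\cC^+ \subset \cC$ be generated by loops, arcs, and vertex classes, without inverses. Let $\cC' \subset \cC^+$ be generated by loops and by arcs carrying at most one vertex class at each end. The conjecture in \cite[Section 6.3]{MW24} is that $\cU = \cC'$ for $n \ge 2$ and $\cU = \cC$ for $n = 1$. The second equality needs adjusting. The Laurent expansion of the vertex class $v$ has one positive term for each corner of a triangulation and is not a monomial, so $v^{-1} \notin \cU$.

\begin{theoremletter}\label{thm:upper}
Let $R$ be an integral domain.
\begin{enumerate}
\item If $n \ge 2$, then $\cU_R = \cC'_R$.
\item If $n = 1$ and $g \ge 2$, then $\cU_R = \cC^+_R$. In particular, $\cU_R[v^{-1}] = \cC_R$.
\item If $n = g = 1$ and $\{x,y,z\}$ is a cluster, then $\cU_R = R[x,y,z,\mu]$, where $\mu = (x^2+y^2+z^2)/xyz$. Here $v = 2\mu$.
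\end{enumerate}
In all cases, $\cU_R = \cU \otimes_\ZZ R$ is a finitely generated $R$-algebra.
\end{theoremletter}

The closest earlier work is by Li \cite{Li25}, who proved (1) for $R = \CC$ using theta bases. For $n = 1$, he showed that $\cU_\CC$ is finitely generated and described it by means of a normalization. Part (2) shows that curves and the vertex class already generate it. What is new in Theorem \ref{thm:upper} is part (2), and part (1) over $\ZZ$, where it was conjectured, and in positive characteristic. Part (3) is due to Matherne and Muller \cite{MM15}. We include it because it shows that passing from $\CC$ to $\ZZ$ is not a formality.

As in \cite{MM15, Li25}, we extend functions across subsets of codimension two. We do this on a scheme of representations decorated by vectors, of the kind considered in \cite{FG06, MS13} and used in \cite{Li25} to study the normality of $\cC_\CC$. Theta functions are not needed.

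\subsection{Finite generation of the cluster algebra}

Ladkani \cite{Lad13} proved that $\cA$ is not finitely generated when $n = 1$. The extension to all $n$ and $g \ge 1$ in \cite[Theorems C and D]{MW24} is obtained by reduction modulo $2$, so it leaves the question open over $\QQ$ or $\CC$. The answer turns out to depend on the coefficients.

\begin{theoremletter}\label{thm:fg}
Let $R$ be an integral domain.
\begin{enumerate}
\item If $g = 0$, then $\cA_R = \cU_R$, and this algebra is finitely generated.
\item If $g = 1$, $n \ge 3$ is odd, and $2 \in R^\times$, then $\cA_R$ is finitely generated and $\cU_R$ is a finite $\cA_R$-module, but $\cA_R \ne \cU_R$.
\item In every other case, $\cA_R$ is neither finitely generated nor Noetherian, and $\cU_R$ is not integral over $\cA_R$.
\end{enumerate}
\end{theoremletter}

Thus $\cA_R = \cU_R$ if and only if $g = 0$. The cluster algebra of the three-punctured torus is finitely generated over $\QQ$, while over $\ZZ$ it is not even Noetherian. In part (1), finite generation is from \cite{MW24}, and the equality over $\CC$ follows by combining \cite{MW24} and \cite{Li25}.

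\subsection{Locating the cluster algebra in its upper cluster algebra}

Although $\cA_R$ is usually not Noetherian, it contains a large ideal of a finitely generated algebra. Let $\cB_R$ be generated by $\cA_R$ and the loops. We will see that $\cB_R = \cU_R$ if $n \ge 2$, and that $\cB_R$ is the part of $\cU_R$ of nonnegative degree if $n = 1$. Let $I$ be the ideal of $\cB_R$ generated by the cluster variables.

\begin{theoremletter}\label{thm:conductor}
Let $R$ be an integral domain.
\begin{enumerate}
\item If $x$ is a tagged arc with distinct endpoints, then $x\,\cU_R \subset \cA_R$.
\item We have $I^N \subset \cA_R$ for $N = 2^{2g+n-1}$. In particular, if $n = 1$, then $\cA_R$ and $\cU_R$ agree in all sufficiently large degrees.
\item If $g = 1$, then $\cA_R = R + \sum_x Rx + I^2$, where $x$ runs over the cluster variables.
\end{enumerate}
\end{theoremletter}

We do not determine the best exponent $N$ for $g \ge 2$; see Question \ref{que:two}.

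\subsection{Structure of the paper}

Section \ref{sec:review} fixes notation and collects the known facts that we use. Section \ref{sec:scheme} realizes $\cC^+$ as a ring of invariants, and Section \ref{sec:upper} proves Theorem \ref{thm:upper}. Theorems \ref{thm:fg} and \ref{thm:conductor} are proved in Section \ref{sec:cluster}.

\section{The curve algebra and the cluster algebra}\label{sec:review}

We write $\Sigma = \Sigma_{g,n}$, label the punctures $1, \dots, n$, and let $\Sb$ be the closed surface. An ideal triangulation, which may have self-folded triangles, has $m = 6g-6+3n$ edges. Note that $2g+n \ge 4$ unless $g = n = 1$.

\subsection{The curve algebra}

The commutative ring $\cC$ is generated by immersed loops, immersed arcs between punctures, and the $v_p^{\pm 1}$. The product of curves is their union, and there are the following relations.
\begin{itemize}
\item \emph{Skein relation.} A crossing is the sum of its two smoothings.
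\item \emph{Puncture-skein relation.} If two ends meet at $p$, then $v_p$ times the diagram is the sum of the two diagrams in which these ends are joined, on either side of $p$.
\item A contractible simple loop is $-2$, and a simple loop around one puncture is $2$.
\end{itemize}
It follows that a contractible arc is $0$. An arc based at $p$ that cuts out a monogon whose only puncture is $p'$ equals $v_{p'}e^2$, where $e$ joins $p$ to $p'$ inside the monogon \cite[Section 2]{MW24}.

Roger and Yang \cite{RY14} map $\cC$ to the functions on Penner's decorated Teichm\"uller space $\cT^d$. An arc goes to its $\lambda$-length and a loop to the absolute value of the trace of its holonomy, both up to a sign which is $+$ for essential simple curves. The class $v_p$ goes to the length of the horocycle at $p$. This map is injective \cite[Theorem A]{MW24}, and we identify $\cC$ with its image.

The edges of an ideal triangulation give a homeomorphism $\cT^d \cong \RR_{>0}^m$ \cite{Pen87}. For two cusps $s, s'$ of the universal cover, let $[s,s'] \in \cC$ be their $\lambda$-length, with $[s,s] = 0$. For suitable signs, any four cusps satisfy the Ptolemy relation
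\begin{equation}\label{eqn:ptolemy}
[s_1,s_3][s_2,s_4] = \pm [s_1,s_2][s_3,s_4] \pm [s_1,s_4][s_2,s_3].
\end{equation}

\begin{definition}
The subring $\cC^+ \subset \cC$ is generated by all loops, arcs, and the $v_p$. The subring $\cC'$ is generated by all loops and the elements $\alpha$, $v_p\alpha$, $v_{p'}\alpha$, $v_pv_{p'}\alpha$, where $\alpha$ is an arc with endpoints $p, p'$, possibly equal. We set $\cC_R = \cC \otimes R$, and likewise for $\cC^+_R$ and $\cC'_R$.
\end{definition}

These rings are $\ZZ^n$-graded. Loops have degree $0$, an arc from $p$ to $p'$ has degree $\be_p + \be_{p'}$, and $v_p$ has degree $-2\be_p$. A monomial of degree $\bd \ge 0$ in $\cC^+$ has at least as many ends at $p$ as factors $v_p$. Therefore
\begin{equation}\label{eqn:positive}
\cC^+_\bd = \cC'_\bd \qquad \text{for } \bd \ge 0.
\end{equation}

\subsection{The cluster algebra}

For an ideal triangulation $T$, let $L_{T,R} = R[e^{\pm 1} : e \in T]$, and put $L_T = L_{T,\ZZ}$. The Ptolemy relations for flips identify the fraction fields of all $L_{T,R}$ with one field $\cF_R$. The algebra $\cA_R \subset \cF_R$ is generated by the cluster variables, and $\cU_R \subset \cF_R$ is the intersection of the Laurent polynomial rings of all clusters. We use the following description, from \cite{FST08, FT18} and \cite[Section 4]{MW24}.
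\begin{itemize}
\item The cluster variables are the \emph{tagged arcs}. A tagged arc is a simple arc, neither contractible nor cutting out a once-punctured monogon, multiplied by $v_p$ for each notched end at $p$. Two ends at the same puncture are both plain or both notched. If $n = 1$, all ends are plain.
\item An ideal triangulation $T$ gives a cluster, on replacing the outer edge $v_{p'}e^2$ of each self-folded triangle by $v_{p'}e$. Its Laurent ring is $L_{T,R}$. If $n = 1$, these are all the clusters. If $n \ge 2$, the clusters are obtained from these by switching all tags at some set of punctures.
\end{itemize}
Hence $\cU_R$ is contained in
\[
\cU^\circ_R := \bigcap_T L_{T,R},
\]
with equality if $n = 1$. Since cluster variables are homogeneous, $\cA_R$, $\cU_R$, and $\cU^\circ_R$ are $\ZZ^n$-graded.

Suppose $n \ge 2$, and fix $T$ without self-folded triangles. Notching all ends of $T$ at $p$ gives another cluster, and so defines an automorphism $\sigma_p$ of $\cF_R$. On a homogeneous element $f \in L_{T,R}$ of degree $\bd$, it is given by
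\begin{equation}\label{eqn:sigma}
\sigma_p(f) = v_p^{d_p} f.
\end{equation}
Thus $\sigma_p$ fixes loops, switches all tags at $p$, and changes the sign of $d_p$. It permutes the clusters and the generators of $\cC'$.

\section{The curve algebra as a ring of invariants}\label{sec:scheme}

Let $G = \SL_2$ over $\ZZ$, let $V$ be its standard representation, and let $\omega$ be the determinant pairing on $V$. For $(u,t) \in V \times \AA^1$, define $M(u,t) \in G$ by
\[
M(u,t)\,\xi = \xi + t\,\omega(u,\xi)\,u.
\]
For $g, n \ge 0$ and $\epsilon = \pm 1$, let $Y_{g,n}^\epsilon$ be the closed subscheme of $X_{g,n} = G^{2g} \times (V \times \AA^1)^n$ defined by
\[
[Z_1,Z_2] \cdots [Z_{2g-1},Z_{2g}]\, M(u_1,t_1) \cdots M(u_n,t_n) = \epsilon.
\]
The group $G$ acts by conjugation on the $Z_j$, linearly on the $u_p$, and trivially on the $t_p$.

\subsection{Dimension and irreducibility}

\begin{lemma}\label{lem:count}
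Let $k$ be an algebraically closed field. If $2g+n \ge 3$, then $Y_{g,n}^\epsilon \otimes k$ has dimension at most $6g+3n-3$. If $2g+n \ge 4$, it is an irreducible local complete intersection of this dimension, and $Y_{g,n}^\epsilon$ is flat over $\ZZ$.
\end{lemma}

\begin{proof}
We count points by the classical method of Frobenius. Let $\Gamma = \SL_2(\FF_q)$, and let $\chi$ be an irreducible complex character of $\Gamma$. Let $a_\chi$ be the dimension of the vectors fixed by the upper unipotent subgroup. On this representation, the sum of all commutators acts by the scalar $(|\Gamma|/\chi(1))^2$. The sum $\sum_{u,t} M(u,t)$ acts by the scalar
\[
\theta_\chi = q + q(q^2-1)\,a_\chi/\chi(1),
\]
as one sees by taking the trace and separating $u = 0$ from $u \ne 0$. Hence
\[
|Y_{g,n}^\epsilon(\FF_q)| = |\Gamma|^{2g-1} \sum_\chi \frac{\chi(\epsilon)}{\chi(1)}\, \chi(1)^{2-2g}\, \theta_\chi^{\,n}.
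\]
The trivial character has $\theta_\chi = q^3$. There are $O(q)$ others, each with $(q-1)/2 \le \chi(1) \le q+1$ and $a_\chi \le 2$, so that $\theta_\chi = O(q^2)$. We obtain
\[
|Y_{g,n}^\epsilon(\FF_q)| = q^{6g+3n-3}\bigl(1 + O(q^{-2}) + O(q^{3-2g-n})\bigr).
\]
In positive characteristic, the Lang--Weil estimate \cite{LW54} now gives the bound on the dimension. For $2g+n \ge 4$ it also shows that exactly one geometric component has dimension $6g+3n-3$. No component is smaller, since $Y_{g,n}^\epsilon$ is locally cut out by three equations in the smooth scheme $X_{g,n}$.

The dimension and the number of geometric components in characteristic zero are the same as in large characteristic. Finally, for $2g+n \ge 4$ the three local equations form a regular sequence on every fiber, which gives flatness.
\end{proof}

For the rest of this section we assume $2g+n \ge 4$ and set $Y = Y_{g,n}^{(-1)^n}$.

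\subsection{Triangulation charts}

Choose standard generators $z_j, \gamma_p$ of $\pi_1(\Sigma)$. Sending $z_j$ to $Z_j$, $\gamma_p$ to $M(u_p,t_p)$ for $p < n$, and $\gamma_n$ to $(-1)^nM(u_n,t_n)$ defines a homomorphism $\hol \colon \pi_1(\Sigma) \to G(\cO(Y))$. The cusps of the universal cover are the cosets $s = w\langle \gamma_p \rangle$. Each has a \emph{cusp vector} $u_s = \hol(w)u_p$, well defined up to sign. We obtain invariant functions
\begin{equation}\label{eqn:functions}
\tr \hol(w), \qquad \omega(u_s,u_{s'}), \qquad t_p.
\end{equation}

A decorated hyperbolic structure gives a real point of $Y$. Indeed, horocycles correspond to pairs $\pm u$ of nonzero vectors in $\RR^2$, and $\lambda$-lengths are the numbers $|\omega(u,u')|$. The holonomy around a horocycle of length $h$ lifts to $M(u,\pm h)$. With these lifts the surface relation evaluates to $(-1)^n$, because the relative Euler number is $\pm(2-2g-n)$ \cite{Gol88}.

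Since $\cT^d$ is contractible, we can make these choices continuously and obtain a map $\cT^d \to Y(\RR)$. Up to sign, it pulls the functions \eqref{eqn:functions} back to the loops, arcs, and vertex classes. We regard each curve as a function on $Y$ with the matching sign.

\begin{lemma}\label{lem:chart}
Let $T$ be an ideal triangulation, and let $Y_T \subset Y$ be the open set where its edges are invertible. Then $Y_T \cong G \times \GG_m^m$ equivariantly, with the edges as coordinates on $\GG_m^m$. For $R = \ZZ$ or a field, $Y_R$ is integral and $\cO(Y_R)^G \subset L_{T,R}$.
\end{lemma}

\begin{proof}
Lift $T$ to the universal cover and fix one edge, with endpoints $s, s'$. On $Y_T$ the vectors $u_s, u_{s'}$ form a basis. So $Y_T = G \times Y_T'$, where $Y_T'$ is defined by $u_s = (1,0)$ and $u_{s'} = (0,*)$. Let $S \subset \cO(Y_T')$ be the subring generated by the edges and their inverses.

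Apply the identity
\[
\omega(a,b)c + \omega(b,c)a + \omega(c,a)b = 0
\]
one triangle at a time. It shows that every cusp vector has coordinates in $S$. The matrix $\hol(w)$ sends $u_s, u_{s'}$ to cusp vectors, so its entries lie in $S$. If $\xi$ is the vector of a cusp joined by an edge to that of $u_p$, then $\omega(M(u_p,t_p)\xi,\xi) = t_p\,\omega(u_p,\xi)^2$, so $t_p \in S$.

Hence $Y_T'$ is a closed subscheme of $\GG_m^m$. It contains all positive real points by Penner's theorem, so it equals $\GG_m^m$.

Over a field, $Y$ is irreducible and Cohen--Macaulay by Lemma \ref{lem:count}, and it has a nonempty reduced open subset. Hence it is integral. The case of $\ZZ$ follows by flatness.
\end{proof}

\subsection{Generators of the invariants}

\begin{proposition}\label{prop:invariants}
For $R = \ZZ$ or a field, $\cO(Y_R)^G$ is generated by the functions \eqref{eqn:functions}.
\end{proposition}

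\begin{proof}
Put $Q = \cO(X_{g,n-1}) \otimes R$ and $(u,t) = (u_n,t_n)$. The equation of $Y$ can be written as $M(u,t) = W$ with $W \in G(Q)$.

\textsf{Step 1.} We first treat the ring $Q[u]$, following the standard filtration argument. Filter it by the total degree in the entries of the $Z_j$. In the associated graded ring, each $Z_j$ becomes a generic matrix of rank one, $\xi_j\,\omega(\eta_j,\cdot)$, and $Z_j^{-1}$ becomes $-\eta_j\,\omega(\xi_j,\cdot)$. This graded ring consists of the polynomials in the $t_p$ and the vectors $\xi_j, \eta_j, u_p$ that have equal degree in $\xi_j$ and $\eta_j$ for each $j$.

It is a direct sum of tensor products of symmetric powers $S^a$ of $V^* \cong V$. These products are filtered by symmetric powers, by the exact sequences
\[
0 \to S^{a-1} \otimes S^{b-1} \to S^a \otimes S^b \to S^{a+b} \to 0.
\]
Moreover, $H^i(G,S^a) = 0$ for $i > 0$, over fields and over $\ZZ$ \cite[II.4.13, II.B.4]{Jan03}. Consequently,
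\begin{equation}\label{eqn:vanishing}
H^i(G,Q[u]) = H^i(G,V \otimes Q[u]) = 0 \qquad (i > 0).
\end{equation}

Over any ring, the $G$-invariants of a tuple of vectors are generated by their $\omega$-pairings \cite{DP76}. So the leading form of an invariant of $Q[u]$ is a combination of products of such pairings and $t_p$'s. In each product, match the occurrences of $\xi_j$ with those of $\eta_j$. This arranges the pairings in cycles and chains. Up to sign, these are the leading forms of $\tr(w)$ and $\omega(u_p,wu_{p'})$ for words $w$ in the $Z_j^{\pm1}$. By induction on the degree, these functions and the $t_p$ with $p < n$ generate $Q[u]^G$.

\textsf{Step 2.} Give $u$ degree $1$, $t$ degree $-2$, and $Q$ degree $0$. Then $\cO(Y_R) = Q \otimes_{\cO(G)} R[u,t]$, where $\cO(G)$ acts on $R[u,t]$ through $M(u,t)$. Writing $M$ for the generic element of $G$, we claim that
\[
R[u,t]_0 = \cO(G)/(\tr M - 2), \qquad R[u,t]_d = \bigl(\cO(G)[u]/(Mu-u)\bigr)_d \quad (d \ge 1).
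\]
To see this, put $u = (\xi,\eta)$ and $M - 1 = \left(\begin{smallmatrix} a & b \\ c & a' \end{smallmatrix}\right)$, so that $(a,b,c) \mapsto (-t\xi\eta,\, t\xi^2,\, -t\eta^2)$.

The relation $Mu = u$ gives $\det(M-1)\,u = 0$, that is, $(\tr M - 2)u = 0$. So in both cases we may set $a' = -a$, and then $a^2 + bc = 0$. In degree $0$ this is the equation of the cone over a conic. In positive degree the relations are the $2 \times 2$ minors of $\left(\begin{smallmatrix} b & -a & \xi \\ -a & -c & \eta \end{smallmatrix}\right)$, which generate the ideal of the cubic rational normal scroll. This proves the claim.

Therefore
\[
\cO(Y_R)_0 = Q/(\tr W - 2), \qquad \cO(Y_R)_d = \bigl(Q[u]/(Wu-u)\bigr)_d \quad (d \ge 1).
\]
In addition, multiplication by a power of $t$ identifies each piece of negative degree with the piece of degree $0$ or $1$.

\textsf{Step 3.} It remains to lift invariants from these quotients. The ideal $(\tr W - 2)$ is zero or isomorphic to $Q$, so its $H^1$ vanishes by \eqref{eqn:vanishing}.

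The zero set of $Wu-u$ is the union of $\{u = 0\}$ and a copy of $Y \cap \{u \ne 0\}$. It has codimension two by Lemma \ref{lem:count}. Thus the ideal $\mathfrak{b} = (Wu-u)$ has a Koszul resolution
\[
0 \to Q[u] \to V \otimes Q[u] \to \mathfrak{b} \to 0,
\]
and $H^1(G,\mathfrak{b}) = 0$ by \eqref{eqn:vanishing}. So every invariant of degree $d \ge 0$ comes from $Q[u]^G$, and Step 1 finishes the proof.
\end{proof}

\begin{proposition}\label{prop:basechange}
We have $\cO(Y)^G = \cC^+$. For every domain $R$, the map $\cC^+_R \to \cF_R$ is injective, with image in $\cU^\circ_R$. If $k$ is a field containing $R$, then $\cC^+_k \cap L_{T,R} = \cC^+_R$.
\end{proposition}

\begin{proof}
The first assertion and the inclusion in $\cU^\circ_R$ follow from Lemma \ref{lem:chart} and Proposition \ref{prop:invariants}.

Suppose that $f \in L_T$ and $\nu f \in \cC^+$ for a prime number $\nu$. The function $\nu f$ vanishes on a dense open subset of the integral scheme $Y \otimes \FF_\nu$. Hence it is divisible by $\nu$ in $\cO(Y)$, and $f \in \cO(Y)^G = \cC^+$.

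So $L_T/\cC^+$ is torsion free, and therefore flat over $\ZZ$. It follows that $\cC^+_R \to L_{T,R}$ is injective, and that its cokernel embeds in $L_{T,k}/\cC^+_k$.
\end{proof}

\section{The upper cluster algebra}\label{sec:upper}

We now show that the elements of $\cU^\circ$ are regular functions on $Y$. The first lemma is the familiar computation for an isolated seed; compare \cite{Mul14}.

\begin{lemma}\label{lem:isolated}
Let $k$ be a field and $T$ an ideal triangulation. Let $E \subset T$ be a set of edges such that no triangle has two sides in $E$, a folded edge counting as two sides. Let $e'$ be the flip of $e \in E$, and put $\Lambda = k[e^{\pm 1} : e \in T \setminus E]$. Then $\cU^\circ_k \subset \Lambda[e, e' : e \in E]$.
\end{lemma}

\begin{proof}
Any subset of $E$ can be flipped simultaneously, and $ee' = F_e$ is a nonzero element of $\Lambda$. Write $f \in \cU^\circ_k$ as $\sum_\bj f_\bj \prod_{e \in E} e^{j_e}$ with $f_\bj \in \Lambda$.

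Fix $\bj$ and flip the edges with $j_e < 0$. Distinct monomials in the edges of $E$ become multiples of distinct monomials in the new variables. The term indexed by $\bj$ becomes
\[
\Bigl(f_\bj \prod_{j_e < 0} F_e^{\,j_e}\Bigr) \prod_{j_e < 0} (e')^{-j_e} \prod_{j_e \ge 0} e^{j_e}.
\]
Since $f$ is Laurent in the new triangulation, the factor in parentheses lies in $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $2g+n \ge 4$, let $k$ be algebraically closed, and let $f \in \cU^\circ_k$ be homogeneous of degree $\bd$. If $2g+n \ge 5$ or $\bd \ge 0$, then $f \in \cC^+_k$.
\end{proposition}

\begin{proof}
We work over $k$ and view $f$ as an invariant rational function on $Y$. By Proposition \ref{prop:invariants}, it suffices to prove that $f$ is regular.

The locus $u_p = 0$ is isomorphic to $Y_{g,n-1}^{(-1)^n} \times \AA^1$, so it has codimension at least two by Lemma \ref{lem:count}. As $Y$ is Cohen--Macaulay, we need only consider the open set $Y^*$ where all $u_p$ are nonzero. Let $D \subset Y^*$ be the closed set where all cusp vectors are proportional.

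\textsf{Step 1.} We show that $f$ is regular at each point $y \in Y^* \setminus D$. The flipping argument is of the kind used for framed local systems in \cite{AB20}.

Call an arc \emph{bad} if it vanishes at $y$, that is, if the cusp vectors at the ends of a lift are proportional. A triangle with two bad sides has three bad sides. Since $y \notin D$, no triangulation consists only of bad edges.

Choose $T$ with as few bad edges as possible. Suppose that some triangle has three bad sides. Then some such triangle shares an edge with a triangle that does not. The third vertex of the latter has a vector not proportional to the other three. Flipping the shared edge therefore replaces it by an edge that is not bad, a contradiction.

So the set $E$ of bad edges satisfies the hypothesis of Lemma \ref{lem:isolated}. All elements of $\Lambda[e,e' : e \in E]$ are regular at $y$, and hence so is $f$.

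\textsf{Step 2.} We extend $f$ across $D$, which can be a divisor when $2g+n = 4$. We use a weight estimate for local cohomology, in the spirit of \cite{Tel00}.

Write $Z_j = \left(\begin{smallmatrix} a_j & b_j \\ c_j & * \end{smallmatrix}\right)$ and $u_p = (\xi_p,\eta_p)$. Let $X_1 \subset X_{g,n-1}$ be the open set with coordinate ring
\[
k[a_j^{\pm1},\, b_j,\, c_j,\, \xi_p^{\pm1},\, \eta_p,\, t_p \;:\; j \le 2g,\ p < n].
\]
Let $Y_1 \subset Y^*$ be the subscheme where $u_n = (1,0)$ and the remaining coordinates lie in $X_1$. With $W$ as in Proposition \ref{prop:invariants}, we have $t_n = W_{12}$ on $Y_1$, and $Y_1$ is cut out of $X_1$ by $W_{11}-1$ and $W_{21}$. It has codimension two in $X_1$ by Lemma \ref{lem:count}.

The action map $G \times Y_1 \to Y$ is smooth, and its image contains $D$. Regularity descends along faithfully flat maps. So it suffices to extend the restriction of $f$ from $Y_1 \setminus D$ to $Y_1$.

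The set $Y_1 \cap D$ is the zero set of the ideal $\mathfrak{a}$ generated by the $r = 2g+n-1$ coordinates $c_j, \eta_p$. The obstruction to extending $f$ lies in $H^1_{\mathfrak{a}}(\cO(Y_1))$.

Give $c_j, \eta_p$ weight $1$, give $b_j, t_p$ weight $-1$, and give $a_j, \xi_p$ weight $0$. The entries of each $Z_j$ and $M(u_p,t_p)$, and therefore of $W$, have weights $\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$. The two coordinates of a cusp vector have weights $0$ and $1$. Thus every arc has weight $1$, and $f$ has weight $\frac12\sum_p d_p$.

We have $H^i_{\mathfrak{a}}(\cO(X_1)) = 0$ for $i \ne r$. The module $H = H^r_{\mathfrak{a}}(\cO(X_1))$ is spanned by the monomials in which all $c_j, \eta_p$ have negative exponents, so its weights are at most $-r$. By the Koszul resolution of $\cO(Y_1)$, the group $H^1_{\mathfrak{a}}(\cO(Y_1))$ is the Koszul homology
\[
H_{r-1}(W_{11}-1,\, W_{21};\, H).
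\]
This is zero if $r \ge 4$. If $r = 3$, it is a submodule of $H$ with weights raised by $0 + 1$, so its weights are at most $-2$. In that case $\bd \ge 0$ by hypothesis, so $f$ has nonnegative weight and the obstruction vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $k$ be an algebraic closure of the fraction field of $R$. Applying Proposition \ref{prop:extension} over $k$ and then Proposition \ref{prop:basechange}, we obtain
\begin{equation}\label{eqn:plain}
(\cU^\circ_R)_\bd = (\cC^+_R)_\bd \qquad \text{if } 2g+n \ge 5, \text{ or if } 2g+n = 4 \text{ and } \bd \ge 0.
\end{equation}
This proves (2), because $\cU_R = \cU^\circ_R$ when $n = 1$.

Let $n \ge 2$. By \eqref{eqn:positive} and \eqref{eqn:sigma}, the $\sigma_p$ identify each graded piece of $\cC'$ with some $\cC^+_\bd$ with $\bd \ge 0$. So $\cC'_R$ embeds in $\cF_R$. It lies in every $L_{T,R}$ and is stable under the $\sigma_p$, so $\cC'_R \subset \cU_R$. Conversely, let $f \in \cU_R$ be homogeneous. After applying some of the $\sigma_p$, its degree is nonnegative, and then $f \in \cC'_R$ by \eqref{eqn:plain} and \eqref{eqn:positive}. This proves (1).

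For (3), the flip relation $xx' = y^2+z^2$ gives $x' = \mu yz - x$. It also shows that $\mu$ has the same expression in every cluster, so $\mu \in \cU_R$. Summing over the six corners gives $v = 2\mu$.

Let $S = \ZZ[x,y,z,\mu]/(xyz\mu - x^2-y^2-z^2)$. Over any field, this is an integral hypersurface that embeds in the Laurent ring. By Lemma \ref{lem:isolated}, an element of $\cU_k$ is regular wherever $yz$, $zx$, or $xy$ is nonzero. The complement is the line $x=y=z=0$, of codimension two, so $\cU_k = S \otimes k$. The embeddings over all prime fields show that $L_T/S$ is torsion free. We conclude that $\cU_R = S \otimes R$, as in Proposition \ref{prop:basechange}.

It remains to check finite generation in (1) and (2). The ring $\cC^+ = \cO(Y)^G$ is finitely generated by Seshadri's theorem \cite{Ses77}. So is $\bigoplus_{\bd \ge 0}\cC^+_\bd$, by Gordan's lemma. For $n \ge 2$, the translates of this last ring under the $\sigma_p$ span $\cC'$.
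\end{proof}

\section{Implications for the cluster algebra}\label{sec:cluster}

Recall that $\cB_R$ is generated by $\cA_R$ and the loops, and that $I \subset \cB_R$ is generated by the cluster variables. By a \emph{decorated arc} we mean an arc, not necessarily simple, multiplied by vertex classes according to the rules for tags.

A simple decorated arc lies in $\cA_R$. Indeed, it is zero, a cluster variable, or one of the products $(e)(v_{p'}e)$ and $(v_pe)(v_pv_{p'}e)$. Smoothing crossings, we see that every decorated arc lies in $I$.

If $\beta$ is an arc with both ends at $p$, then $v_p\beta$ is a sum of two loops. Theorem \ref{thm:upper} therefore gives $\cB_R = \cU_R$ for $n \ge 2$, and $\cB_R = \bigoplus_{d \ge 0}(\cU_R)_d$ for $n = 1$. For the once-punctured torus we use here that $\mu x$ is the loop parallel to $x$.

\subsection{Absorbing loops into arcs}

For a simple loop $\ell$, let $P_\ell$ be the $R$-span of the tagged arcs that can be drawn to cross $\ell$ exactly once. The product of such an arc with $\ell$ is the sum of its images under the two Dehn twists along $\ell$. Hence, as is well known,
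\begin{equation}\label{eqn:twist}
P_\ell \cdot R[\ell] \subset P_\ell \subset \cA_R.
\end{equation}
If a simple loop $\ell'$ is obtained by pushing a finger of $\ell$ across a puncture $p$, then
\begin{equation}\label{eqn:push}
\ell + \ell' = v_p\beta,
\end{equation}
where $\beta$ is the simple arc obtained by stopping the finger at $p$.

Let $K$ be the ideal of $\cA_R$ generated by the tagged arcs with distinct endpoints. It is zero if $n = 1$.

\begin{proposition}\label{prop:bridge}
\begin{enumerate}
\item $K$ is an ideal of $\cB_R$. In particular, it contains every decorated arc with distinct endpoints.
\item If a simple arc $\beta$ based at $p$ bounds a disk in $\Sb$, then $\beta, v_p\beta, v_p^2\beta \in K$.
\item A simple loop that bounds a disk in $\Sb$ is congruent to $\pm 2$ modulo $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x$ be a tagged arc from $p$ to $p' \ne p$, and let $\ell$ be a simple loop. We must show that $x\ell \in K$.

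In the situation of \eqref{eqn:push}, the product $x\,v_p\beta$ equals $\sigma_p(x)\,\beta$ if $x$ is plain at $p$. It equals $\sigma_p(x)\,(v_p^2\beta)$ if $x$ is notched at $p$. Both lie in $K$. Thus $x\ell \equiv -x\ell'$ modulo $K$, and we may push $\ell$ across $p$ freely.

If $\ell$ meets $x$, push it along $x$, starting from the crossing nearest to $p$. This removes one crossing. If $\ell$ is disjoint from $x$, push it across $p$ along a path that avoids $x$. This creates one crossing. So we may assume that there is exactly one crossing, and then $x\ell$ is a sum of two tagged arcs from $p$ to $p'$.

(2) Pushing $\beta$ inward across a puncture $p'$ of the disk gives $\beta + \beta' = v_{p'}ee'$, with simple arcs $e, e'$ from $p$ to $p'$. For $j \le 2$, the element $v_p^jv_{p'}ee'$ is a product of two tagged arcs and lies in $K$. Repeat until the arc is contractible, and hence zero.

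(3) Push the loop inward across the punctures of the disk, using \eqref{eqn:push} and (2).
\end{proof}

This proves Theorem \ref{thm:conductor}(1).

\subsection{Finite generation}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
(1) On a sphere every simple loop bounds a disk. So $\cA_R = \cB_R = \cU_R$ by Proposition \ref{prop:bridge}(3), and Theorem \ref{thm:upper} gives finite generation.

(3) Let $\ell$ be the nonseparating loop $z_1$. By \eqref{eqn:twist}, $x\,\cA_R[\ell] \subset \cA_R$ for some cluster variable $x$. If $\cA_R$ were Noetherian, then $\cA_R[\ell]$ would be a finite module and $\ell$ would be integral over $\cA_R$. We show that it is not.

If $g = n = 1$, then $\cA_R$ is nonnegatively graded with $R$ in degree zero, while $\ell$ has degree zero and is transcendental over $R$.

Otherwise we fill in the punctures, an idea used in different forms in \cite{MW24, Li25}. Choose a homomorphism from $R$ to an algebraically closed field $k$, of characteristic $2$ if $g = 1$ and $n$ is odd. This is possible because we are not in case (2).

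Define a point of $Y$ over $k[s^{\pm1}]$ as follows. All $u_p$ and $t_p$ are zero, and $Z_1 = \mathrm{diag}(s,s^{-1})$. If $(-1)^n \ne 1$ in $k$, then $g \ge 2$, and we let $Z_3, Z_4 \in G(k)$ be anticommuting matrices. The other $Z_j$ are the identity. Evaluation at this point sends every cluster variable to $0$, so it sends $\cA_R$ into $k$. It sends $\ell$ to $\pm(s+s^{-1})$, which is transcendental over $k$. Hence $\ell$ is not integral over $\cA_R$.

Finally, suppose that $\cA_R$ is finitely generated. Then so is $\cA_k$, for $k$ as above (or any field to which $R$ maps, if $g = n = 1$). But $\cA_k$ also falls under case (3), so it is not Noetherian, a contradiction.

(2) By Proposition \ref{prop:bridge}(3), $\cU_R$ is generated over $\cA_R$ by the nonseparating simple loops. The complement of such a loop $\ell$ is an annulus containing all the punctures. Sweep $\ell$ across this annulus, one puncture at a time. After relabeling the punctures, we get loops $\ell = \ell_0, \ell_1, \dots, \ell_n = \ell$ with $\ell_{p-1} + \ell_p = v_p\beta_p$. Since $n$ is odd, the alternating sum is
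\[
2\ell = \sum_{p=1}^n (-1)^{p-1} v_p\beta_p.
\]
Now $(v_p\beta_p)^2 = \beta_p \cdot v_p^2\beta_p \in \cA_R$, so $\ell$ is integral over $\cA_R$. Being a finitely generated algebra, $\cU_R$ is a finite $\cA_R$-module. The Artin--Tate lemma shows that $\cA_{\ZZ[1/2]}$ is finitely generated, and the same generators work over $R$.

To see that $\cA_R \ne \cU_R$, map $R$ to an algebraically closed field $k$. We construct a point of $Y$ over $k[\varepsilon]/(\varepsilon^2)$. Take $u_1 = (1,1)$ and $t_1 = \varepsilon$, and let $u_p = 0$, $t_p = 0$ for $p > 1$. Put $M = M(u_1,\varepsilon)$ and
\[
Z_2 = \mathrm{diag}(i+c\varepsilon,\, -i+c\varepsilon), \qquad i^2 = -1, \quad c = -i/2.
\]
Then $\det Z_2 = 1$ and $\omega(u_1,Z_2u_1) = -2i$, so
\[
\tr(-M^{-1}Z_2) = -2c\varepsilon - 2i\varepsilon = 2c\varepsilon = \tr Z_2.
\]
The eigenvalues of $Z_2$ are distinct modulo $\varepsilon$. Hence $-M^{-1}Z_2 = Z_1Z_2Z_1^{-1}$ for some $Z_1$ of determinant one, and $[Z_1,Z_2]M = -1$, as required.

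Consider a nonconstant monomial of degree zero in the cluster variables. Either it has an end at a puncture $p > 1$, or it contains a doubly notched arc $v_1^2\beta$. In both cases it vanishes at our point. So the degree zero part of $\cA_R$ takes values in $k$. The loop $z_2$ has degree zero and value $\pm 2c\varepsilon \notin k$, so it is not in $\cA_R$.
\end{proof}

\subsection{Powers of the ideal of cluster variables}

\begin{lemma}\label{lem:square}
For every nonseparating simple loop $\ell$, we have $I^2 \subset P_\ell\, I + K$.
\end{lemma}

\begin{proof}
Let $x, y$ be tagged arcs. If either has distinct endpoints, then $xy \in K$. If they are based at two different punctures, then \eqref{eqn:ptolemy} expresses $xy$ through products of decorated arcs with distinct endpoints, and again $xy \in K$.

So assume that both are based at $p$. Let $J$ be the span of all undecorated arcs based at $p$, and let $P \subset J$ be the span of the simple ones that cross $\ell$ once. It suffices to prove $JJ \subset PJ$, since the factors $v_p^2$ can then be put back, one on each side.

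For cusps $s, s'$ lying over $p$, write $s \sim s'$ if $[s,s']J \subset PJ$. This is an equivalence relation. Indeed, suppose $s \sim s' \sim s''$. Up to sign, any arc based at $p$ can be written as $[s',s''']$, and \eqref{eqn:ptolemy} gives
\[
[s,s''][s',s'''] \in [s,s']J + [s',s'']J \subset PJ.
\]

Choose a standard system of disjoint simple arcs based at $p$ that cuts $\Sigma$ into one disk and $n-1$ once-punctured monogons. We can do this so that one arc $\alpha$ crosses $\ell$ once and the others are disjoint from $\ell$. The lifts of these arcs form a connected graph on the cusps over $p$. It remains to see that the two ends of each lift are equivalent.

This is clear for $\alpha$. Let $\gamma$ be another arc of the system. Among the four ends of $\alpha$ and $\gamma$, some end of $\alpha$ is adjacent to an end of $\gamma$. Joining them gives a simple arc $\alpha'$ that crosses $\ell$ once, and $\alpha, \alpha', \gamma$ are the sides of a triangle. So the ends of a lift of $\gamma$ are equivalent by transitivity.
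\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conductor}(2) and (3)]
(2) We may assume $g \ge 1$, by Theorem \ref{thm:fg}(1). Take the standard decomposition of $\Sigma$ with $2g+n-1$ one-handles, of which $n-1$ surround punctures. By Bullock's theorem \cite{Bul99}, the ring generated by all loops is generated by $2^{2g+n-1}-1$ simple loops. There is one for each nonempty set of handles, running once over each handle in the set.

The loops that use only handles around punctures bound disks in $\Sb$, so they lie in $\cA_R$. The others, say $\ell_1, \dots, \ell_h$, are nonzero in $H_1(\Sb;\FF_2)$ and hence nonseparating. Thus $\cB_R = \cA_R[\ell_1,\dots,\ell_h]$, and \eqref{eqn:twist} gives $P_{\ell_1} \cdots P_{\ell_h}\cB_R \subset \cA_R$. Applying Lemma \ref{lem:square} $h$ times, we get
\[
I^{h+1} \subset P_{\ell_1} \cdots P_{\ell_h}\, I + K \subset \cA_R,
\]
and $h + 1 \le 2^{2g+n-1}$. If $n = 1$, then $I^N$ is the sum of the pieces of $\cU_R$ of degree at least $2N$.

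(3) It suffices to show that $I^2 \subset \cA_R$. As in Lemma \ref{lem:square}, we need only consider two tagged arcs based at the same puncture $p$, multiplied by loops. Smoothing all crossings gives terms
\[
v_p^{\,j}\, \alpha\, \alpha'\, \ell_1 \cdots \ell_h, \qquad j \in \{0,2,4\},
\]
in which the curves are simple and disjoint away from $p$, and $j = 0$ if $n = 1$. By Proposition \ref{prop:bridge}, we may assume that none of the curves bounds a disk in the torus $\Sb$. If $h = 0$, there is nothing to prove.

If $h \ge 1$, all of the curves are parallel in $\Sb$. So there is a simple path from $\alpha$ to $\alpha'$, otherwise disjoint from them, that crosses each $\ell_i$ once. A thin neighborhood of this path, stretched along $\alpha$ and $\alpha'$ to their ends, is a quadrilateral with opposite sides $\alpha$ and $\alpha'$. Let $\delta_1, \delta_2$ be its other sides and $\delta_3, \delta_4$ its diagonals. Then
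\[
\alpha\alpha' = \delta_3\delta_4 - \delta_1\delta_2.
\]
Each of these four arcs is simple and crosses every $\ell_i$ once. Twisting along one $\ell_i$ preserves this property, so \eqref{eqn:twist} can be applied to $\ell_1, \dots, \ell_h$ in turn. After distributing $v_p^{\,j}$ between the two factors, we conclude that the term lies in $\cA_R$.
\end{proof}

The exponent in Theorem \ref{thm:conductor}(2) comes from using a separate arc for each generating loop. In genus one, two arcs are enough.

\begin{question}\label{que:two}
Is $I^2 \subset \cA_R$ when $g \ge 2$? Equivalently, does the formula in Theorem \ref{thm:conductor}(3) hold in every genus?
\end{question}

\end{document}
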